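\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Baryon Density and Net Baryon Fluctuations\\ in the Central Region of a Heavy-Ion Collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $O(4)$ sigma model baryons are windings of the chiral field. Estimates of the number frozen in at the chiral transition have suggested that the central region of a heavy-ion collision contains almost none. For a Gaussian field we obtain the variance of the net winding in closed form, for any smooth short-ranged correlation function and any quark mass. This leads to lower bounds on the baryon content, one of which survives arbitrary annihilation. In the chiral limit a domain holds on average at least $0.29$ baryons and antibaryons, and contributes at least $0.12$ to the variance. With the physical quark mass, and the classical field resolved on the scale of a nucleon, the density exceeds $0.013\,{\rm fm}^{-3}$ whatever the cooling rate.
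\end{abstract}

\maketitle

\section{Introduction}

With two massless quark flavours, the chiral transition of QCD is expected to lie in the universality class of the $O(4)$ magnet \cite{o4}. At the physical quark masses it becomes a crossover \cite{aoki}, but the $O(4)$ field remains a natural description of the long wavelength modes, and its behaviour in a quench is still being studied \cite{florio}. A heavy-ion collision provides such a quench. The two nuclei pass through each other and leave a hot central region, which expands and cools through the transition.

Little of the baryon number of the nuclei stays in this region. Baryons and antibaryons can nevertheless be made there as windings of the chiral field, as proposed by DeGrand and by Ellis, Kowalski and Heinz \cite{early}. Gill \cite{gill} estimated their number from the Kibble--Zurek scenario \cite{kz}. He found between 15 and 30 domains and took from texture simulations a yield of one Skyrmion per 25 to 100 domains. The central region then contains about one baryon at most.

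The effect of the quark mass has been disputed. Kapusta and Srivastava \cite{ks} argued that it enhances production. Dziarmaga and Sadzikowski \cite{ds} counted the windings of a Gaussian thermal field, smoothed over its correlation length, and found only $2\times10^{-4}$ antibaryons per fm$^3$. Exponential suppression of defects by a bias has since been derived more generally, up to an undetermined constant in the exponent \cite{bias}. Holzwarth and Klomfass \cite{holz} have followed the formation and annihilation of Skyrmions numerically.

The analytic estimates concern the mean number of windings. This alone cannot settle the question, since it does not distinguish isolated baryons from close pairs which are about to annihilate. One also needs the fluctuations of the \emph{net} winding, which annihilation does not change. Charge correlations are known for the zeros of a Gaussian vector field \cite{hlm,foltin}, but these are perfectly screened, and the variance of their net number grows only as an area \cite{usf}. Skyrmion number behaves instead like the winding of a phase along a line, whose variance is extensive \cite{winding}. To our knowledge the corresponding formula for Skyrmions, with or without a quark mass, has not been given.

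We derive it here, in Eqs.~(\ref{master})--(\ref{chi}). Combined with a chiral Ward identity, it gives three further results. The yield per domain is replaced by the bounds (\ref{domainbounds}), which do not depend on the shape of the correlations. The thermal sigma model obeys the bounds (\ref{floor}), which do not depend on the cooling rate. Finally, Eq.~(\ref{survive}) limits what annihilation can remove. These are statements about a Gaussian approximation to the sigma model, and we do not claim them for QCD itself.

\section{A Model for the Frozen Field}

We use the same lagrangian as Refs.~\cite{gill,ds},
\begin{equation}
{\cal L}=\tfrac12\,\partial_\mu\phi\cdot\partial^\mu\phi-\tfrac{\lambda}{4}(\phi^2-v^2)^2+H\sigma ,
\end{equation}
with $\phi=(\sigma,\bm\pi)$, $H=(119\,{\rm MeV})^3$ and vacuum condensate $f_\pi=92.5$ MeV. We set $\hbar=c=k_B=1$.

At the centre of a Skyrmion the field points away from the vacuum. Following Ref.~\cite{ds}, we therefore place a baryon or antibaryon at each point $x_j$ where $\bm\pi=0$ and $\sigma<0$. Its charge is $q_j={\rm sgn}\det(\partial_i\pi_a)$. The net baryon number, weighted by a function $g$, is
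\begin{equation}
B(g)=\sum_j q_j\,g(x_j).
\end{equation}
On a closed space $B(1)$ is the degree of the map $\phi/|\phi|$, and so equals the integral of the Skyrme charge density, up to a sign convention. Neither the $x_j$ nor the $q_j$ change if $\phi$ is multiplied by a positive function. They are thus unaffected by the radial roll of the field to the vacuum manifold.

We make three physical assumptions. First, as in Refs.~\cite{gill,ds}, the frozen configuration is drawn from classical thermal equilibrium at a temperature $T\ge T_C=160$ MeV. Second, as in Ref.~\cite{ds}, it is Gaussian. Third, baryon number is conserved after freeze-out, so that Skyrmions can annihilate but cannot unwind singly \cite{gill,holz}.

The four components are then independent, and we write
\begin{equation}
\langle\sigma\rangle=\sigma_0,\qquad
\langle\delta\phi_a(x)\,\delta\phi_b(y)\rangle=\delta_{ab}\,\Delta^2 f(x-y),
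\end{equation}
with $f(0)=1$. The use of one function for $\sigma$ and $\bm\pi$ is justified in the next section. We take $f$ to be smooth and to decay, with its derivatives, faster than any power. It then has a spectral density, so that $|f|<1$ away from the origin and the gradients are non-degenerate.

It is convenient to define
\begin{equation}
u=\frac{\sigma_0}{\Delta},\qquad \theta=\arccos f,\qquad V_d=\int d^3r\,f .
\end{equation}
For a field which is constant within equal domains and independent between them, $V_d$ is exactly the volume of a domain. We use it as the definition of the domain volume in general.

Reflecting $\bm\pi$ reverses every charge, so $\langle B(g)\rangle=0$. The quantities to be found are the mean density $n$ of baryons plus antibaryons, and the variance per unit volume of a large region,
\begin{equation}
\chi=\lim_{V\to\infty}\langle B^2\rangle/V .
\end{equation}
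Independently placed baryons and antibaryons would have $\chi=n$, while a gas of close pairs would have $\chi=0$.

\section{Freeze-Out Conditions and Hydrodynamics}

In a boost invariant expansion \cite{bjorken} the field freezes on a surface of constant proper time $\tilde\tau$. This surface is flat, with longitudinal co-ordinate $z=\tilde\tau\eta$, where $\eta$ is the space-time rapidity. We treat the field on it as homogeneous and count the windings in a cylinder of radius $R=7$ fm and rapidity width $Y$. Its volume and surface area are
\begin{equation}
V=\pi R^2\tilde\tau Y,\qquad S=2\pi R^2+2V/R .
\end{equation}
The volumes used in Ref.~\cite{gill} correspond to $Y=2$.

The bias $u$ is fixed by chiral symmetry. In the equilibrium weight only the factor $\exp[(H/T)\int\sigma]$ changes under the rotation $\delta\sigma=-\epsilon\pi_1$, $\delta\pi_1=\epsilon\sigma$. Making this change of variables in $\langle\pi_1(x)\rangle$ and in $\langle\sigma(x)\pi_1(y)\rangle$ gives the standard Ward identities
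\begin{gather}
\sigma_0=\frac HT\int d^3z\,\langle\pi_1(x)\pi_1(z)\rangle ,\label{ward}\\
\langle\sigma(x)\sigma(y)\rangle-\langle\pi_1(x)\pi_1(y)\rangle\nonumber\\
=\frac HT\int d^3z\,\langle\sigma(x)\pi_1(y)\pi_1(z)\rangle .
\end{gather}
Both also hold for the field smoothed with any kernel of unit integral. For a Gaussian field the right hand side of the second equals $\sigma_0^2$, by the first. The connected correlators of $\sigma$ and $\pi_1$ therefore coincide. The first identity reads $\sigma_0=H\Delta^2V_d/T$, or
\begin{equation}
u^2=\frac{V_d}{V_*},\qquad V_*=\frac{T}{H\sigma_0}. \label{bias}
\end{equation}
Thus $u^2$ is the Leutwyler--Smilga parameter \cite{ls} of a single domain. We take it that heating does not increase the condensate, so that $\sigma_0\le f_\pi$ and $V_*>7.8\,{\rm fm}^3$.

Most of what follows holds for any shape of $f$. To obtain numbers we use the classical thermal spectrum of the sigma model,
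\begin{equation}
\Delta^2f(r)=T\int\frac{d^3k}{(2\pi)^3}\,\frac{e^{-k^2a^2}}{k^2+m^2}\,e^{ik\cdot r}. \label{spectrum}
\end{equation}
Gill places the cut-off of the model between 600 MeV and 1 GeV. Identifying it with $1/a$ gives $a\le(600\,{\rm MeV})^{-1}=0.33$ fm. At this largest value the field is smoothed over an rms radius $\sqrt3\,a=0.57$ fm, close to the isoscalar radius $0.59$ fm of a Skyrmion \cite{anw}.

Equation (\ref{ward}) now gives $m^2=H/\sigma_0$, and hence $1/m<1.47$ fm. The correlation length stays finite, as was stressed in Ref.~\cite{ds}, and cannot reach the values $1.5$--$3.8$ fm obtained in Ref.~\cite{gill} with $H=0$.

The cooling history enters only through $T$ and $m$, and the dependence on them is monotonic. To see this, write (\ref{spectrum}) as
\begin{equation}
\Delta^2f(r)=T\int_{a^2}^\infty\frac{dt}{(4\pi t)^{3/2}}\,e^{-m^2(t-a^2)}\,e^{-r^2/4t}.
\end{equation}
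So $f$ is an average of $e^{-r^2/4t}$ over $t$, and is positive and decreasing in $r$. Raising $m$ multiplies the weight by a decreasing function of $t$, and lowering $a$ adds weight at the smallest $t$. Either change lowers $f(r)$ at every $r$, and so raises $\theta(r)$ and $h^2\equiv-f''(0)$. Also $u^2=H^2/m^4\Delta^2$, and $m^4/(k^2+m^2)$ increases with $m$. Hence \emph{in the range}
\begin{equation}
T\ge T_C,\qquad \sigma_0\le\sigma_{\max},\qquad a\le a_0, \label{range}
\end{equation}
\emph{the bias $u$ is largest, and $h$ and $\theta(r)$ are smallest, at the corner where all three are equalities.}

The integrals we shall need are, with $\alpha=ma$,
\begin{gather}
J=1-\sqrt\pi\,\alpha\,e^{\alpha^2}{\rm erfc}\,\alpha,\nonumber\\
\Delta^2=\frac{TJ}{4\pi^{3/2}a},\qquad
h^2=\frac1{3a^2}\Big(\frac1{2J}-\alpha^2\Big),\label{integrals}\\
f(2a)=\frac{\sqrt\pi\,e^{\alpha^2}}{4J}\big[e^{-2\alpha}{\rm erfc}(\alpha-1)-e^{2\alpha}{\rm erfc}(\alpha+1)\big].\nonumber
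\end{gather}

\section{Skyrmion Statistics in a QCD Plasma}

In this section we rescale the field so that $\Delta=1$. Subscripts $i,j$ on $f$ and $\theta$ denote derivatives, and $\Phi$ is the standard normal distribution function. Since $\sigma$ is independent of $\bm\pi$, we can first find the zeros of $\bm\pi$ and then ask at which of them $\sigma$ is negative.

The first step is known \cite{hlm,foltin}, and we recall it for completeness. By the Kac--Rice formula \cite{aw}, the mean density of zeros is the probability density of $\bm\pi$ at zero times the conditional mean of $|\det\partial_i\pi_a|$. The same rule, applied at two points, counts pairs of distinct zeros.

By a volume preserving linear change of co-ordinates we may suppose that $-f_{ij}(0)=h^2\delta_{ij}$. The gradient is independent of the field at the same point, and a $3\times3$ matrix of independent unit Gaussians has mean absolute determinant $2\sqrt{2/\pi}$. The density of zeros is therefore $n_0=h^3/\pi^2$, and
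\begin{equation}
n=\frac{h^3}{\pi^2}\,\Phi(-u). \label{mean}
\end{equation}
A factorisation of this kind was used in Ref.~\cite{ds}.

Now take two points with $r=x-y\ne0$. The joint density of $\bm\pi(x)$ and $\bm\pi(y)$ at zero is $(2\pi\sin\theta)^{-3}$. Given that both vanish, the three isospin components remain independent and centred. Gaussian regression gives the covariance of $\partial_i\pi_a(x)$ with $\partial_j\pi_a(y)$ as
\begin{equation}
M_{ij}=-f_{ij}-\frac{f f_if_j}{1-f^2}=\theta_{ij}\sin\theta .
\end{equation}
Expanding the two Jacobians as sums over permutations shows that the mean of their product is $3!\det M$. The signed pair density of zeros is thus \cite{foltin}
\begin{equation}
C(r)=\frac{3}{4\pi^3}\det(\theta_{ij}).
\end{equation}

Let $c_{ij}$ be the cofactor matrix of $\theta_{ij}$. It satisfies $\partial_ic_{ij}=0$ and $c_{ij}\theta_{ij}=3\det(\theta_{ij})$. Away from the origin, therefore,
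\begin{equation}
C=\partial_iK_i,\qquad K_i=\frac{c_{ij}\theta_j}{4\pi^3}.
\end{equation}
Near the origin $\theta=h|r|+O(|r|^3)$. Hence $C=O(1/|r|)$ is integrable, and $K\simeq h^3\hat r/4\pi^3r^2$ has flux $n_0$ through a small sphere. As distributions,
\begin{equation}
n_0\,\delta^3(r)+C(r)=\partial_iK_i . \label{screen}
\end{equation}
The left hand side is the full charge correlator of the zeros. It integrates to zero, which is the perfect screening mentioned in the introduction.

The second step destroys this screening, because a zero with $\sigma<0$ may be screened by one with $\sigma>0$, which is not an antibaryon. Let $P$ be the probability that $\sigma$ is negative at both points. It equals $\Phi(-u)$ at $r=0$ and tends to $\Phi(-u)^2$ at large $r$. The derivative of a bivariate normal distribution function with respect to the correlation coefficient is the bivariate density \cite{plackett}. Evaluating that density at $(-u,-u)$ and using $df=-\sin\theta\,d\theta$ gives
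\begin{equation}
\frac{dP}{d\theta}=-\frac{w(\theta)}{2\pi},\qquad
w(\theta)=\exp\Big(-\frac{u^2}{1+\cos\theta}\Big).
\end{equation}

The baryon charge correlator is (\ref{screen}) multiplied by $P$. Take $g$ bounded, integrable and of bounded variation, and let $\gamma(r)=\int d^3x\,g(x)g(x+r)$. Both $P$ and $\gamma$ are Lipschitz in $r$, so we may integrate by parts:
\begin{equation}
\langle B(g)^2\rangle=-\int d^3r\,K_i\,\partial_i(P\gamma). \label{master}
\end{equation}
This is exact for a region of any size and shape.

For a large region, $g(x)=g_1(x/L)$ with $L\to\infty$, the ratio $\gamma(r)/\gamma(0)$ tends to one and its gradient is $O(1/L)$. Since $K$ is integrable, $\langle B(g)^2\rangle/\int g^2$ tends to
\begin{equation}
\chi=\frac1{8\pi^4}\int d^3r\;w(\theta)\,c_{ij}\theta_i\theta_j . \label{chigeneral}
\end{equation}
For an isotropic field $K=\theta'^3\hat r/4\pi^3r^2$, and this becomes $\chi=(2\pi^3)^{-1}\int_0^\infty w\,\theta'^4dr$, that is
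\begin{equation}
\boxed{\;\chi=\frac1{2\pi^3}\int_0^\infty dr\,\frac{f'^4}{(1-f^2)^2}\,\exp\Big(-\frac{u^2}{1+f}\Big).\;} \label{chi}
\end{equation}
\emph{The variance is extensive for every quark mass, so the windings cannot all belong to close pairs.}

If $\sigma$ is given its own correlation function $\cos\vartheta$, only $P$ changes, and $w(\theta)\theta_i$ in (\ref{chigeneral}) becomes $w(\vartheta)\vartheta_i$. From now on we use a single isotropic $f$. The results for $n$ and $\chi$ also cover correlations stretched along the beam, since $n$, $\chi$ and $V_d$ are invariant under volume preserving linear maps.

As a check, let $u$ be large. The integral is then dominated by small $r$, where $w\simeq e^{-u^2/2-u^2\theta^2/8}$, and $\chi\simeq n_0e^{-u^2/2}/\sqrt{2\pi}\,u\simeq n$. Rare baryons are produced independently, as they should be.

At finite $u$ they are not independent. The function $\theta(x-y)$ is the angle between $\pi_1(x)$ and $\pi_1(y)$, regarded as unit vectors in the space of random variables. The triangle inequality for angles gives $|\theta'|\le h$. For decreasing $f$ it follows that
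\begin{equation}
\chi=-\frac1{\pi^2}\int\theta'^3\,dP\le n_0\big[\Phi(-u)-\Phi(-u)^2\big]=n\,\Phi(u). \label{subpoisson}
\end{equation}
In the chiral limit the variance is at most half its Poisson value.

For example, take $u=0$ and $f=e^{-h^2r^2/2}$. The integral in (\ref{chi}) is $h^3\int_0^\infty x^4(e^{x^2}-1)^{-2}dx$, and expanding in powers of $e^{-x^2}$ gives
\begin{equation}
\frac\chi n=\frac{3}{8\sqrt\pi}\big[\zeta(\tfrac32)-\zeta(\tfrac52)\big]=0.269 .
\end{equation}
In this case $nV_d=0.80$ and $\chi V_d=0.21$.

The same calculation shows that the net baryon number of a large region is normally distributed. Write $\delta\phi=\sqrt\rho\,\psi+\sqrt{1-\rho}\,\psi'$, where $\psi$ and $\psi'$ are independent copies of $\delta\phi$ and $0<\rho<1$. Let $B_\rho$ be the average of $B(g)$ over $\psi'$. By the Kac--Rice formula $B_\rho=\int gF$, where $F$ is the Jacobian of the pion components of $\psi$ times a bounded function of $\psi$ at the same point.

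The Breuer--Major theorem \cite{bm} states that integrals over large regions of a centred, square integrable local function of a stationary Gaussian field with integrable covariances are asymptotically normal. It therefore applies to $B_\rho$.

Moreover $\langle(B-B_\rho)^2\rangle=\langle B^2\rangle-\langle B_\rho^2\rangle$, and $\langle B_\rho^2\rangle$ is the covariance of the baryon numbers of two fields which share $\psi$ but not $\psi'$. Their cross correlation is $\rho f$. So $\langle B_\rho^2\rangle$ is given by (\ref{master}) with $\rho f$ in place of $f$, the delta function and the singularity of $K$ now both being absent. Since
\[
\frac{\rho^2f'^2}{1-\rho^2f^2}\le\frac{f'^2}{1-f^2},
\]
the corresponding integral (\ref{chi}) tends to $\chi$ as $\rho\to1$, by dominated convergence. Thus $B/\sqrt{\int g^2}$ is approximated arbitrarily well in mean square by asymptotically normal variables, and is itself asymptotically normal. In particular,
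\begin{equation}
\langle|B(g)|\rangle\simeq\Big(\frac{2\chi}{\pi}\int g^2\Big)^{1/2}\qquad(L\to\infty). \label{clt}
\end{equation}

\section{Baryon Content of the Central Region}

The shape of the frozen correlation function is poorly known. Because the integrand of (\ref{chi}) is non-negative, a lower bound needs very little information about it. Define the increasing function $\Theta(t)=\int_0^tw(t')^{1/4}dt'$. H\"older's inequality gives, for every $r$,
\begin{equation}
\int_0^r w\,\theta'^4\,dr'\ \ge\ \frac{\Theta(\theta(r))^4}{r^3}. \label{holder}
\end{equation}
Jensen's inequality, with $\int_0^tdt'/(1+\cos t')=\tan(t/2)$, gives
\begin{equation}
\Theta(t)^4\ge t^4\exp\Big(-u^2\,\frac{\tan(t/2)}{t}\Big). \label{jensen}
\end{equation}

Suppose first that we know only the domain volume, and that $f\ge0$. By (\ref{holder}), the set where $\theta<t$ contains the ball $r^3<\Theta(t)^4/2\pi^3\chi$. Since $f=\int_\theta^{\pi/2}\sin t\,dt$,
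\begin{align}
V_d&=\int_0^{\pi/2}dt\,\sin t\ {\rm Vol}\{\theta<t\}\nonumber\\
&\ge\frac{2\,e^{-2u^2/\pi}}{3\pi^2\chi}\int_0^{\pi/2}dt\,t^4\sin t .
\end{align}
Here we used (\ref{jensen}) and $\tan(t/2)/t\le2/\pi$. The last integral equals $\pi^3/2-12\pi+24$.

Similarly $\theta\le hr$ implies $f\ge\cos hr$ for $r\le\pi/2h$, and integrating over this ball gives $V_d\ge\pi(\pi^2-8)/h^3$. With (\ref{bias}) and (\ref{mean}) we arrive at
\begin{equation}
\begin{split}
nV_d&\ge\frac{\pi^2-8}{\pi}\;\Phi\big(-\sqrt{V_d/V_*}\big),\\
\chi V_d&\ge\frac{\pi^3-24\pi+48}{3\pi^2}\;e^{-2V_d/\pi V_*}.
\end{split}\label{domainbounds}
\end{equation}
In the chiral limit, which is the case treated by Gill, these read $nV_d>0.297$ and $\chi V_d>0.121$. They then require neither thermal equilibrium nor a choice of cut-off. The yield of $0.01$--$0.04$ per domain used in Ref.~\cite{gill} is 7 to 30 times below the first bound. Independent baryons at that density would also give less than a third of the variance required by the second.

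We turn next to the thermal spectrum (\ref{spectrum}). The function $\Theta(\theta)$ increases with $\theta$ and decreases with $u$. Hence (\ref{mean}) and (\ref{holder}), evaluated at the corner of the range (\ref{range}), give bounds valid throughout that range. Choosing $r=2a_0$,
\begin{equation}
\begin{split}
n&\ge n_*\equiv\frac{h_0^3}{\pi^2}\,\Phi(-u_0),\\
\chi&\ge\chi_*\equiv\frac{\theta_0^4}{16\pi^3a_0^3}\exp\Big(-u_0^2\,\frac{\tan(\theta_0/2)}{\theta_0}\Big).
\end{split}\label{floor}
\end{equation}
Here $h_0$, $u_0$ and $\theta_0=\arccos f(2a_0)$ are the corner values, which follow from (\ref{integrals}). Neither the cooling rate nor any critical exponent appears. Some values are listed below, with the bounds rounded down.
\begin{center}
\begin{tabular}{l|cc|ccc}
\hline\hline
$\sigma_{\max}$ & \multicolumn{2}{c|}{$f_\pi$} & \multicolumn{3}{c}{$f_\pi/2$}\\
$a_0$ (fm) & 0.33 & 0.5 & 0.33 & 0.5 & 0.7\\
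\hline
$\alpha$ & 0.225 & 0.342 & 0.318 & 0.484 & 0.677\\
$J$ & 0.685 & 0.572 & 0.593 & 0.465 & 0.358\\
$u_0$ & 1.702 & 2.298 & 0.915 & 1.274 & 1.718\\
$\cos\theta_0$ & 0.660 & 0.625 & 0.632 & 0.589 & 0.549\\
\hline
$n_*$ (fm$^{-3}$) & 0.0135 & 0.0011 & 0.063 & 0.012 & 0.0022\\
$\chi_*$ (fm$^{-3}$) & 0.0063 & 0.0006 & 0.022 & 0.0052 & 0.0011\\
\hline\hline
\end{tabular}
\end{center}
The first column covers the whole of Gill's range of cut-offs and allows for no melting of the condensate at all. The last three cover the value $\sigma_0=44$ MeV found at $T_C$ in Ref.~\cite{ds}.

The bound on the variance extends to a finite fireball. Let $\bar\gamma$ be the angular average of $\gamma$. Then (\ref{master}) reads
\begin{equation}
\langle B(g)^2\rangle=\int_0^\infty\!dr\,\Big[\frac{w\,\theta'^4\,\bar\gamma}{2\pi^3}-\frac{\theta'^3P\,\bar\gamma'}{\pi^2}\Big].
\end{equation}
Suppose that $0\le g\le1$ and that $g$ is log-concave, as is the indicator function of a cylinder. Convolution preserves log-concavity \cite{prekopa}, so $\gamma$ is even and log-concave, and $\bar\gamma'\le0$. Since $\theta'\ge0$, both terms are non-negative. Keeping only the first, for $r\le2a_0$, gives $\langle B(g)^2\rangle\ge\chi_*\bar\gamma(2a_0)$. Furthermore,
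\[
\gamma(0)-\gamma(r)=\tfrac12\!\int\![g(x+r)-g(x)]^2\le\tfrac12\!\int|r\cdot\nabla g| ,
\]
and the angular average of the right hand side is $\frac14|r|\int|\nabla g|$. Therefore
\begin{equation}
\langle B(g)^2\rangle\ge\chi_*\Big[\int g^2-\frac{a_0}{2}\int|\nabla g|\Big]. \label{finite}
\end{equation}
For the cylinder the bracket is $V-a_0S/2$.

It remains to ask what is left at the end of the collision. Fluctuations of net charge are known to limit annihilation \cite{tw}, and a boost invariant expansion is known to limit diffusion in rapidity \cite{ss}. Equation (\ref{finite}) lets us turn these two ideas into an inequality.

Let every baryon and antibaryon diffuse along the beam, relative to the fluid, with the same coefficient $D(\tau)$. Its total displacement in $\eta$ is then Gaussian, with variance
\[
s^2=2\int_{\tilde\tau}^\infty d\tau\,D(\tau)/\tau^2 .
\]
The transverse motion may be arbitrary. Pairs may annihilate or be created at any rate, provided that the two members are at the same rapidity when this happens.

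Let $p_\tau(\eta)$ be the probability that a freely diffusing particle at $(\tau,\eta)$ ends in the window of width $Y$. The sum $\sum_jq_j\,p_\tau(\eta_j)$ is conserved in the mean by diffusion, and is unchanged when a pair appears or disappears. Given the frozen field, the mean of the final net baryon number $B_f$ in the window is therefore $B(g)$, where $g$ is $p_{\tilde\tau}$ times the indicator function of the transverse disc. The final number $N_f$ of baryons plus antibaryons in the window is at least $|B_f|$. Jensen's inequality then gives
\begin{equation}
\langle N_f\rangle\ge\langle|B(g)|\rangle,\qquad \langle N_f^2\rangle\ge\langle B_f^2\rangle\ge\langle B(g)^2\rangle .
\end{equation}

This $g$ is the indicator function of the cylinder convolved with a Gaussian along the beam. It is log-concave and has $\int|\nabla g|\le S$. Two independent displacements differ on average by $2s/\sqrt\pi$ in modulus, so $\int g^2\ge V(1-2s/\sqrt\pi\,Y)$. Hence, for any annihilation cross section,
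\begin{equation}
\langle N_f^2\rangle\ge\langle B_f^2\rangle\ge\chi_*\Big[V\Big(1-\frac{2s}{\sqrt\pi\,Y}\Big)-\frac{a_0S}{2}\Big]. \label{survive}
\end{equation}
For a large fireball, (\ref{clt}) bounds the mean $\langle N_f\rangle$ as well.

The results for the five fireballs of Ref.~\cite{gill} are shown next, where $N$ is the number of baryons plus antibaryons at freeze-out. The row for $H=0$ applies (\ref{domainbounds}) to Gill's own domain counts. The last three rows have the physical quark mass and use the first column of the previous table. The final row takes $D=1$ fm as an illustration, and gives no information for the smallest fireball.
\begin{center}
\begin{tabular}{l|rrrrr}
\hline\hline
$V$ (fm$^3$) & 246 & 1170 & 1386 & 1417 & 6098\\
$\tilde\tau=V/2\pi R^2$ (fm) & 0.8 & 3.8 & 4.5 & 4.6 & 19.8\\
Domains \cite{gill} & 18 & 24 & 25 & 26 & 28\\
Largest $\langle N\rangle$ from \cite{gill} & 0.7 & 1.0 & 1.0 & 1.0 & 1.1\\
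\hline
$\langle N\rangle$ at $H=0$, at least & 5.3 & 7.1 & 7.4 & 7.7 & 8.3\\
\hline
$\langle N\rangle$, at least & 3.3 & 15 & 18 & 19 & 82\\
$\langle B^2\rangle$, at least & 1.1 & 6.7 & 8.0 & 8.1 & 36\\
$\langle N_f^2\rangle$, at least & -- & 3.6 & 4.7 & 4.8 & 29\\
\hline\hline
\end{tabular}
\end{center}

The bound $n\ge0.0135\,{\rm fm}^{-3}$ is more than thirty times the total density found by Dziarmaga and Sadzikowski. The difference lies in the resolution, since they discard all modes with momentum above the mass of the field. Keeping their masses, condensate and threshold for $\sigma$, but taking $a=0.33$ fm, Eq.~(\ref{mean}) gives $0.034\,{\rm fm}^{-3}$.

One might defend the coarser smoothing on the grounds that it removes only pairs which would have annihilated anyway. The variance shows that this is not so. At $T=T_C$ and $\sigma_0=f_\pi/2$ we have $\chi\ge0.022\,{\rm fm}^{-3}$ for $a=0.33$ fm, whereas (\ref{subpoisson}) gives $\chi<0.0022\,{\rm fm}^{-3}$ for $a=0.7$ fm. Smoothing thus removes at least nine tenths of the variance of a large region. By (\ref{survive}), annihilation and diffusion over a finite distance cannot take the variance per unit volume of a large region below $\chi_*$. Smoothing beyond the scale on which baryon number is defined amounts to letting Skyrmions unwind.

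For orientation, central Pb--Pb collisions at 2.76 TeV yield about 67 protons and antiprotons per unit rapidity \cite{alice}, from a freeze-out volume of about $5300\,{\rm fm}^3$ \cite{andronic}. Doubling to include neutrons gives $0.025\,{\rm fm}^{-3}$. This lies between our densities for $a=0.33$ and $0.5$ fm with a half melted condensate, and well above the estimates of Refs.~\cite{gill,ds}.

Only the order of magnitude of this agreement is significant. The numbers depend strongly on $a$, and classical statistics overpopulates the thermal modes with $k\gtrsim T$. Equations (\ref{master})--(\ref{chi}) and (\ref{domainbounds}) do not rely on the spectrum (\ref{spectrum}). They do rely on the Gaussian approximation, whose error we have not controlled at the physical coupling. The assumption of equilibrium also treats the rest of the collision as a reservoir of baryon number, so the window must be a small part of the whole system.

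\section{Conclusions}

For a Gaussian $O(4)$ field, the variance of the net Skyrmion number is given exactly by Eq.~(\ref{master}), and in a large isotropic region by the single integral (\ref{chi}). It is proportional to the volume for any quark mass, and the distribution is asymptotically normal. The empirical yield per domain can be replaced by lower bounds, in which the quark mass enters only through the ratio of the domain volume to $T/H\sigma_0$.

Within this approximation, the sigma model resolved on the scale of a nucleon does not predict a central region free of baryons. Their density at freeze-out exceeds $0.013\,{\rm fm}^{-3}$ for every cooling rate, and their net number has fluctuations which annihilation cannot remove. A precise prediction would require a non-Gaussian treatment in which the size of the nucleon arises from the dynamics.

\end{document}
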